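\documentclass[11pt,a4paper]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\def\epsilon{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\gbip}{\mathcal{G}^{\mathrm{bip}}_{\Delta,\lambda}}
\newcommand{\spin}{\textsc{Spin}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\Propose}{\textsc{Propose}}

\title{The optimal spectral gap for general spin systems\\ on bipartite expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study approximate counting and sampling for arbitrary $q$-spin systems on $\Delta$-regular bipartite graphs whose second eigenvalue is at most $\lambda$. Galanis, Goldberg and Stewart gave fast low-temperature algorithms when the \emph{ratio} $\Delta/\lambda$ is at least of order $q^2\log\Delta$. We show that it suffices for the \emph{difference} $\Delta-\lambda$ to be at least a constant times $q\log\Delta$. Our algorithms take $\tilde O(n^2)$ time, allow external fields, and cover a wider range of temperatures.

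The bound on the gap is optimal up to an absolute constant. For every $q\geq8$ and all large $\Delta$, there is a $q$-spin system which has no FPRAS on graphs with $\Delta-\lambda\geq cq\log\Delta$, unless $\mathrm{NP}=\mathrm{RP}$. The algorithms rest on a procedure that assigns spins in a random order. It bounds the weights of all large deviations from a ground state, and it also generates these deviations efficiently.
\end{abstract}

\section{Introduction}

A spin system with spins $[q]=\{1,\dots,q\}$ consists of a symmetric matrix $H\in\mathbb{R}_{\geq0}^{q\times q}$ and an external field $a=(a_1,\dots,a_q)$, which we take to be a positive probability vector. On a graph $G=(V,E)$, a configuration $\sigma:V\to[q]$ has weight
\[
w(\sigma)=\prod_{v\in V}a_{\sigma(v)}\prod_{uv\in E}H_{\sigma(u),\sigma(v)}.
\]
The partition function is $Z=\sum_\sigma w(\sigma)$ and the Gibbs distribution is $\mu=w/Z$. A system without a field corresponds to uniform $a$, up to a factor $q^{-|V|}$ in $Z$. Proper colourings, graph homomorphisms, and the hard-core and Potts models are all of this form.

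Approximating $Z$ can be NP-hard even on bipartite graphs of bounded degree. Jenssen, Keevash and Perkins~\cite{JKP}, building on~\cite{HPR}, showed that for several models this difficulty disappears at low temperature if the graph is an expander. We ask how much expansion is needed for \emph{every} spin system to become tractable. We use the following two definitions from~\cite{GGS}. Every symmetric non-negative matrix with two distinct entries can be rescaled to satisfy the first, for some $\delta$.

\begin{definition}
For $\delta\in(0,1)$, a symmetric matrix $H\in\mathbb{R}_{\geq0}^{q\times q}$ is a \emph{$\delta$-matrix} if its largest entry is $1$ and each entry other than $1$ is at most $\delta$.
\end{definition}

\begin{definition}
For an integer $\Delta\geq3$ and $\lambda\in(0,\Delta)$, the class $\gbip$ consists of the connected $\Delta$-regular bipartite graphs whose second largest adjacency eigenvalue is at most $\lambda$.
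\end{definition}

Galanis, Goldberg and Stewart~\cite{GGS} gave $\tilde O(n^2)$-time counting and sampling algorithms on $\gbip$ for every $\delta$-matrix, provided that
\begin{equation}\label{eq:old}
\frac{\Delta}{\lambda}\geq\frac{100}{1-\delta}\,q^2\log(q\Delta)\qquad\text{and}\qquad \Delta\geq\Big(\frac{10}{1-\delta}\,q\log(q\Delta)\Big)^4 .
\end{equation}
Later work on weaker expanders has concentrated on particular models. Using graph containers, Jenssen, Perkins and Potukuchi~\cite{JPP} count independent sets under vertex expansion $\Omega(\log^2\Delta/\Delta)$, which the spectrum guarantees when $\Delta-\lambda=\Omega(\log^2\Delta)$. For constant vertex expansion, Jenssen, Malekshahian and Park~\cite{JMP} treat the hard-core model at fugacity $\Omega(\log^2\Delta/\sqrt\Delta)$; see~\cite{GKSW} for the antiferromagnetic Ising model. Narang and Perkins~\cite{NP} treat all fugacities when $\lambda=O((\Delta^2/\log\Delta)^{1/3})$, using the long-range order theorem of Hadas and Peled~\cite{HP}. Narang~\cite{Narang} considers the ferromagnetic Potts and hard-core models on graphs with few large eigenvalues.

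More is known for random regular bipartite graphs. Chen, Galanis, \v{S}tefankovi\v{c} and Vigoda~\cite{CGSV} sample $q$-colourings for even $q=O(\Delta/\log\Delta)$, and recent results cover the full parameter range of the hard-core model~\cite{KOT,GS} and of counting in the antiferromagnetic Potts model~\cite{LLY}. These arguments use the randomness of the graph.

We consider the following problem.
\begin{quote}
\textbf{Parameters:} $H$, $a$, $\Delta$ and $\lambda$ as above.\\
\textbf{Name:} $\spin_{H,a,\Delta,\lambda}$.\\
\textbf{Input:} A graph $G\in\gbip$, with $n$ vertices on each side.\\
\textbf{Output:} The partition function $Z$.
\end{quote}
An \emph{$\epsilon$-approximation} to $Z$ is a number in $[(1-\epsilon)Z,(1+\epsilon)Z]$. An \emph{$\epsilon$-sample} from $\mu$ is a random configuration whose law is within total variation distance $\epsilon$ of $\mu$. An FPRAS returns an $\epsilon$-approximation with probability at least $3/4$, in time polynomial in $n$ and $1/\epsilon$. In running times the parameters are constants and arithmetic has unit cost. Logarithms are natural.

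\begin{theorem}\label{thm:main}
Let $q\geq2$, let $H\in\mathbb{R}_{\geq0}^{q\times q}$ be a $\delta$-matrix, and let $a$ be a field with smallest entry $\rho$ (so $1/\rho=q$ if there is no field). Suppose that
\begin{equation}\label{eq:hyp}
\Delta-\lambda\geq\frac{10^6\log\Delta}{\rho}\qquad\text{and}\qquad(1-\delta)\Delta\geq\frac{10^6\log\Delta}{\rho}.
\end{equation}
Then $\spin_{H,a,\Delta,\lambda}$ has an FPRAS.

Moreover, there is $c>0$, depending on the parameters, such that for $e^{-cn}\leq\epsilon\leq1/2$ one can output an $\epsilon$-approximation to $Z$ (with probability at least $3/4$) and an $\epsilon$-sample from $\mu$ in time $O((n/\epsilon)^2\log^3(n/\epsilon))$.
\end{theorem}

Without a field, \eqref{eq:old} implies \eqref{eq:hyp}. For fixed $H$, condition~\eqref{eq:old} forces $\lambda=O(\Delta/\log\Delta)$, whereas \eqref{eq:hyp} allows $\lambda=\Delta-O(\log\Delta)$. If $H$ is a $0$-$1$ matrix, we may take $\delta=\lambda/\Delta$, and then only the first inequality in \eqref{eq:hyp} remains. For independent sets, this lowers the spectral requirement obtained from~\cite{JPP} from $\log^2\Delta$ to $\log\Delta$. The proof also gives a slower deterministic approximation scheme (Section~\ref{sec:final}).

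Our second result shows that the condition on the gap cannot be weakened by more than an absolute constant factor.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c_0>0$ with the following property. For every $q\geq8$ there is a symmetric matrix $H\in\{0,1\}^{q\times q}$ such that, for uniform $a$, all sufficiently large $\Delta$, and $\lambda=\Delta-c_0q\log\Delta$, the problem $\spin_{H,a,\Delta,\lambda}$ has no FPRAS unless $\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

So for any $q\geq8$ and $\delta\in(0,1)$, and all large $\Delta$, the spectral gap at which all $q\times q$ $\delta$-matrices become tractable is $\Theta(q\log\Delta)$, with absolute implied constants. We do not claim that the second inequality in~\eqref{eq:hyp}, which bounds the temperature, is necessary.

Theorem~\ref{thm:main} has the following two consequences.

\begin{corollary}
Let $H$ be a $q\times q$ $\delta$-matrix with $(1-\delta)\Delta\geq2\cdot10^6q\log\Delta$, and let $a$ be uniform. Then the algorithms of Theorem~\ref{thm:main} apply to every graph in $\mathcal{G}^{\mathrm{bip}}_{\Delta,\Delta/2}$. A random $\Delta$-regular bipartite graph lies in this class with probability tending to $1$.
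\end{corollary}
\begin{proof}
Condition \eqref{eq:hyp} holds with $\lambda=\Delta/2$. The random graph has second eigenvalue at most $2\sqrt{\Delta-1}+o(1)$ with probability tending to $1$, see~\cite{BDH}.
\end{proof}

In particular, the range $q=O(\Delta/\log\Delta)$ of~\cite{CGSV} for colourings extends from random graphs to all such expanders, for $q$ of either parity.

\begin{corollary}
There is an absolute constant $c_1>0$ such that, if $\lambda\leq c_1\Delta/\log\Delta$, the hard-core model on $\gbip$ has an FPRAS at every fixed fugacity $f>0$.
\end{corollary}
\begin{proof}
By \cite[Theorems 1.2 and 1.3]{NP}, there is an FPRAS if $f\leq1/(2\lambda)$, and also if $\log(1+f)\geq C\lambda^2\log(e\Delta)/(\Delta^2-\lambda^2)$, where $C$ is an absolute constant. For small $c_1$ the latter covers $f\geq1$. For $1/(2\lambda)<f<1$, the model has a $0$-$1$ matrix and $\rho=f/(1+f)\geq1/(4\lambda)$, so \eqref{eq:hyp} holds for small $c_1$.
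\end{proof}

\subsection{Proof Outline}

As in~\cite{JKP,GGS}, we describe a typical configuration by a biclique of $H$ and a collection of connected defects, called polymers. In~\cite{GGS}, the weight of a polymer decays fast enough to beat the number of polymers of its size. This fails under~\eqref{eq:hyp}, because a large region can switch to another biclique and pay only along a small boundary.

In Section~\ref{sec:ground} we therefore compare weights with the output probabilities of a procedure that assigns spins one vertex at a time. Early vertices announce their spins to some neighbours, and later vertices use these announcements as a guide. We show that, relative to the ground state, the weight of a configuration is exponentially smaller than the probability that the procedure produces it. Since probabilities sum to at most $1$, we never have to count configurations. In Section~\ref{sec:polymers} the same procedure becomes the proposal step of a Markov chain on polymers. Theorem~\ref{thm:main} is proved in Section~\ref{sec:final}.

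Section~\ref{sec:hard} proves Theorem~\ref{thm:hard}. With a gap of $c_0q\log\Delta$, small dense parts of the graph can change biclique with probability at least $\Delta^{-1/2}$. A vertex adjacent to many such parts is almost always forced to take a spin that constrains nothing. We attach a hard instance to an expander through vertices of this kind.

Several ingredients come from earlier work. Comparing each neighbourhood with the best biclique goes back to Kahn~\cite{Kahn} and Galvin and Tetali~\cite{GT}, and it underlies the structural results of~\cite{EG,JK,PS}. Averaging over a random order follows Radhakrishnan~\cite{Rad}. Enforcing soft constraints on a random set of edges follows Edwards and Sokal~\cite{ES}, and our treatment of spins that are seen exactly once is suggested by Good~\cite{Good}. Locating a polymer by a sparse connected subset is an idea of Sapozhenko~\cite{Sap}. The Markov chain adapts the polymer dynamics of Chen et al.~\cite{CGGPSV}, with auxiliary randomness in the acceptance step as in~\cite{AR}.

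\section{Preliminaries}

In Sections~2--\ref{sec:final} we assume~\eqref{eq:hyp} and fix $G\in\gbip$ with sides $V^0,V^1$ of size $n$. Put
\[
g=1-\lambda/\Delta,\qquad\eta=1-\delta,\qquad\tau=\rho\min\{g,\eta\}/500 .
\]
Then \eqref{eq:hyp} says that $\tau\geq2000\log\Delta/\Delta$. In particular $n\geq\Delta\geq10^6$ and $\rho,\tau\geq1/\Delta$.

For $S\subseteq V$, let $N(S)$ be the set of vertices with a neighbour in $S$, and let $S^+=S\cup N(S)$. By regularity, $|S|\leq|N(S)|$. For $X\subseteq[q]$, let $a(X)=\sum_{j\in X}a_j$. For $\sigma:W\to[q]$ with $W\subseteq V$, let $w_W(\sigma)$ be its weight on the induced subgraph $G[W]$. An edge $uv$ of $G[W]$ is \emph{satisfied} if $H_{\sigma(u),\sigma(v)}=1$, and \emph{violated} otherwise.

\begin{definition}
A \emph{biclique} is a pair $B=(B_0,B_1)$ of possibly empty sets of spins with $H_{jk}=1$ for all $j\in B_0$, $k\in B_1$. Let $\omega$ be the maximum of $a(B_0)a(B_1)$ over bicliques, and let $\calD$ be the set of bicliques with $a(B_0)a(B_1)\geq e^{-\tau/4}\omega$.
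\end{definition}

We have $\omega\geq\rho^2$ and $Z\geq\omega^n$. Put $\omega_B=\max\{a(B_0)a(B_1),\rho^2\}$. This is at most $\omega$, and it equals $a(B_0)a(B_1)$ unless a side of $B$ is empty. For $v\in V^i$ we write $B_v=B_i$ and call its elements the \emph{ground spins} of $v$. The \emph{defect set} $S_B(\sigma)$ consists of the vertices $v$ with $\sigma(v)\notin B_v$.

\subsection{Bipartite Expander Graphs}

We use the spectrum only through the following standard inequality.

\begin{lemma}\label{lem:exp}
Let $U\subseteq V^{1-i}$ and let $s_v=|N(v)\cap U|/\Delta$ for $v\in V^i$. Then
\[
\sum_{v\in V^i}s_v(1-s_v)\geq g\,|U|(n-|U|)/n .
\]
\end{lemma}
\begin{proof}
We have $\sum_vs_v=|U|$. Splitting the indicator vector of $U$ into a constant vector and its orthogonal complement gives $\sum_vs_v^2\leq|U|^2/n+(\lambda/\Delta)^2(|U|-|U|^2/n)$. Subtract, and use $1-(\lambda/\Delta)^2\geq g$.
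\end{proof}

\section{Ground states for spin configurations}\label{sec:ground}

In this section we define the sequential procedure and prove our main estimate, Lemma~\ref{lem:key}. We then deduce that almost all of the weight lies close to bicliques in $\calD$.

\subsection{A sequential procedure}

Fix a biclique $B$ and a set $W\subseteq V$. Put $\theta=\Delta^{-10}$ and $\alpha=\eta/4$. A \emph{record} $r$ gives a non-negative integer $r_u(j)$ for every vertex $u$ and spin $j$; it will count the announcements of $j$ received by $u$. Given $r$, let
\[
C_u=\{j:r_u(j)\geq1\},\qquad L_u=\{j:H_{jk}=1\text{ for all }k\in C_u\}.
\]
For a vertex $v$ and $u\in N(v)$, let $\pi_u(j)=1$ if $j\in B_v$. For $j\notin B_v$, let $\pi_u(j)$ be $\theta$, $1/2$ or $1$ according as $r_u(j)$ is $0$, $1$ or at least $2$. Define
\[
x_v(j)=a_j\,\mathbf{1}\{j\in L_v\}\prod_{u\in N(v)}\pi_u(j)^{1/\Delta},\qquad z_v=\sum_{j\in[q]}x_v(j).
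\]

A \emph{schedule} $\xi$ consists of a time $t_v\in[0,1]$ for each $v\in W$ and a coin for each ordered pair $(v,u)$ of adjacent vertices of $W$. We call $v$ \emph{early} if $t_v\leq\alpha$, and \emph{late} otherwise. We say that $v$ \emph{announces to} $u$ if $v$ is early and the coin of $(v,u)$ shows heads.

\begin{definition}
The procedure $\Fill(B,W)$ draws a schedule with independent uniform times and fair coins. It starts with the zero record and visits the vertices of $W$ in order of time. At $v$, it fails if $z_v=0$. Otherwise it sets $\sigma(v)=j$ with probability $x_v(j)/z_v$, and adds $1$ to $r_u(\sigma(v))$ for every $u$ to which $v$ announces.
\end{definition}

Let $Q_\xi(\sigma)$ be the probability of the output $\sigma$, given $\xi$. Now fix $\sigma:W\to[q]$ with $w_W(\sigma)>0$. Together with $\sigma$, a schedule determines the record $r^t$ made by the vertices with times less than $t$. For $t>\alpha$ this is the \emph{final record}. Call $\xi$ \emph{admissible} for $\sigma$ if no announcement is made along a violated edge. In that case $\sigma(v)\in L_v$ at all times, so $Q_\xi(\sigma)>0$.

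Let $\nu(\xi)$ be the number of ordered pairs $(v,u)$ for which $uv$ is violated and $v$ is early. We write $\E_\sigma$ for expectation over the schedule obtained by drawing $\xi$ as in $\Fill$ and then turning these $\nu(\xi)$ coins to tails. The times are still uniform, and the data of different vertices (a time and the outgoing coins) are still independent. The new law has density $2^{\nu(\xi)}\mathbf{1}\{\xi\text{ admissible}\}$ with respect to the old one. For admissible $\xi$, set
\[
R=R(\sigma,\xi)=w_W(\sigma)\,2^{\nu(\xi)}/Q_\xi(\sigma).
\]
Then, for every non-negative function $\psi$ of the schedule,
\begin{equation}\label{eq:change}
\E\big[\psi\cdot\mathbf{1}\{\Fill\text{ outputs }\sigma\text{ and }\xi\text{ is admissible}\}\big]=w_W(\sigma)\,\E_\sigma[\psi/R].
\end{equation}

\subsection{The main estimate}\label{sec:key}

In this subsection we write $S=S_B(\sigma)$. We assume that $W$ contains every vertex within distance $2$ of $S$, and that $W=V$ if a side of $B$ is empty. Put
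\[
\Lambda=n\log\omega_B+\min\{n,|N(S)|\}\log\frac{\omega}{\omega_B}+\Delta^{-7}|W|-\sum_{v\notin W}\log a(B_v).
\]
For a record $r$, a side $i$ and a spin $j$, let
\[
U_{ij}=\{u\in V^{1-i}:r_u(j)\geq1\},\qquad U^*_{ij}=\{u\in V^{1-i}:r_u(j)=1\}.
\]
For $v\in V^i$, let $s_v(j)$ and $s^*_v(j)$ be the fractions of its neighbours that lie in $U_{ij}$ and $U^*_{ij}$. Let $\phi_v(j)=s_v(j)(1-s_v(j))$ if $j\in L_v$, and $\phi_v(j)=s_v(j)$ otherwise. Finally, let
\[
\Phi(r)=\frac\rho8\sum_{i\in\{0,1\}}\sum_{j\notin B_i}\Big(|U^*_{ij}|+\sum_{v\in V^i}\phi_v(j)\Big)\geq0 .
\]
The first lemma bounds the normalising constants $z_v$ when they are all evaluated at one record.

\begin{lemma}\label{lem:static}
Let $r=r^t$ for some admissible schedule and some $t$. Then $\sum_{v\in W}\log z_v\leq\Lambda-\Phi(r)$.
\end{lemma}
\begin{proof}
Put $\zeta=25\theta$. For adjacent $v,u$ define
\[
Y_{vu}=(B_v\cup C_u)\cap L_v,\qquad y_{vu}=a(Y_{vu})+\zeta\,\mathbf{1}\{v\in W\},\qquad c_{vu}=a(C_u\setminus L_v).
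\]
If neither $u$ nor $v$ lies in $N(S)$, then $C_u\subseteq B_v$ and $C_v\subseteq B_u$, so $Y_{vu}=B_v$ and $c_{vu}=0$. This applies to every edge with an end outside $W$. Also, if $v\notin W$ and $j\notin B_v$, then $s_v(j)=s_v^*(j)=0$.

We first bound $y_{uv}y_{vu}$ for each edge. We claim that $H_{kj}=1$ for all $k\in Y_{uv}$ and $j\in Y_{vu}\cup C_u$. If $j\in C_u$, this holds because $k\in L_u$. Otherwise $j\in B_v\cap L_v$, and it holds because $k\in B_u\cup C_v$. Hence $a(Y_{uv})(a(Y_{vu})+c_{vu})\leq\omega$. Since $a(Y_{vu})+c_{vu}\leq1$, we get $a(Y_{uv})a(Y_{vu})\leq\omega(1-c_{vu})$. The same holds with $c_{uv}$. As $3\zeta/\rho^2\leq\Delta^{-7}$, it follows that
\[
\log(y_{uv}y_{vu})\leq\log\omega-\tfrac12(c_{uv}+c_{vu})+\Delta^{-7}.
\]
We use this for the edges that meet $N(S)$, of which there are at most $\Delta\min\{n,|N(S)|\}$. Every other edge has $\log(y_{uv}y_{vu})\leq\log\omega_B+\Delta^{-7}$, and the term $\Delta^{-7}$ is needed only for the at most $\Delta|W|$ edges that meet $W$. Sum over the edges, divide by $\Delta$, and recall that $y_{vu}=a(B_v)$ for $v\notin W$. This gives
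\begin{equation}\label{eq:edges}
\frac1\Delta\sum_{v\in W}\sum_{u\in N(v)}\log y_{vu}\leq\Lambda-\frac12\sum_{v\in V}\sum_{j\notin L_v}a_js_v(j).
\end{equation}

Next fix $v\in W$. For $j\in L_v$ and $u\in N(v)$, let $b_u(j)=a_j/y_{vu}$ if $j\in Y_{vu}$, and $b_u(j)=\theta a_j/y_{vu}$ otherwise. Let $M_j$ and $M'_j$ be the arithmetic and geometric means of $b_u(j)$ over $u\in N(v)$. For each $u$ we have $\sum_{j\in L_v}b_u(j)\leq1$, so $\sum_{j\in L_v}M_j\leq1$. Moreover,
\[
z_v\prod_{u\in N(v)}y_{vu}^{-1/\Delta}=\sum_{j\in L_v\cap B_v}M'_j+\sum_{j\in L_v\setminus B_v}2^{-s^*_v(j)}M'_j .
\]
Take $j\in L_v\setminus B_v$ and abbreviate $s=s_v(j)$ and $s^*=s^*_v(j)\leq s$. A fraction $s$ of the numbers $b_u(j)$ are at least $a_j/(1+\zeta)$, and the others are at most $a_j/25$. So $M_j\geq a_js/2$, and square roots from the two groups differ by at least $\sqrt{a_j/2}$. Since $M_j'$ is at most the square of the mean of $\sqrt{b_u(j)}$, the difference $M_j-M'_j$ is at least the variance of $\sqrt{b_u(j)}$. This variance is at least $a_js(1-s)/2$. Using $1/2\leq2^{-s^*}\leq1-s^*/2$, we obtain
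\[
M_j-2^{-s^*}M'_j=(1-2^{-s^*})M_j+2^{-s^*}(M_j-M'_j)\geq\frac{a_j}4\big(ss^*+s(1-s)\big)\geq\frac{a_j}8\big(s^*+s(1-s)\big).
\]
For $j\in L_v\cap B_v$ we use only $M'_j\leq M_j$. Since $\log(1-x)\leq-x$, we conclude that
\[
\log z_v\leq\frac1\Delta\sum_{u\in N(v)}\log y_{vu}-\frac18\sum_{j\in L_v\setminus B_v}a_j\big(s^*_v(j)+\phi_v(j)\big).
\]
Sum over $v\in W$ and apply~\eqref{eq:edges}. For $j\notin L_v$ we have $s_v(j)/2\geq(s^*_v(j)+\phi_v(j))/8$. The lemma follows, since $\sum_{v\in V^i}s_v^*(j)=|U^*_{ij}|$ and $a_j\geq\rho$.
\end{proof}

Lemma~\ref{lem:exp} gives nothing when $U_{ij}$ is almost a whole side. The next definition deals with that case.

\begin{definition}
A pair $(i,j)$ is \emph{heavy} for $\sigma$ if the final record satisfies $\E_\sigma|U_{ij}|>2n/3$; this does not depend on $B$. We call $\sigma$ \emph{tame} for $B$ if, for every heavy pair $(i,j)$ with $j\notin B_i$, there is a heavy pair $(1-i,k)$ with $H_{jk}<1$.
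\end{definition}

\begin{lemma}\label{lem:key}
If $\sigma$ is tame for $B$, then $\E_\sigma\log R\leq\Lambda-\tau|N(S)|$.
\end{lemma}
\begin{proof}
From the definitions,
\begin{equation}\label{eq:logR}
\log R=\sum_{uv\in E(G[W])}\log H_{\sigma(u),\sigma(v)}+\nu(\xi)\log2+\sum_{v\in W}\log z_v+\frac1\Delta\sum_{v\in S}\sum_{u\in N(v)}\log\frac1{\pi_u(\sigma(v))},
\end{equation}
where the terms belonging to $v$ are evaluated at the record $r^{t_v}$. We call the last sum, with its factor $1/\Delta$, the \emph{penalty}.

Put $p=\alpha/2=\eta/8$. For $j\notin B_i$ and $u\in V^{1-i}$, let $m_{uj}$ be the number of neighbours of $u$ that have spin $j$ and are joined to $u$ by a satisfied edge. The final value of $r_u(j)$ is binomial with parameters $m_{uj}$ and $p$. Let $X_{uj}$ and $X^*_{uj}$ be the probabilities that it is at least $1$ and exactly $1$. Below, $\sum_{u,j}$ ranges over all such pairs, for both values of $i$.

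\medskip\noindent\emph{Violated edges.} Suppose that there are $b$ of them. The first term of~\eqref{eq:logR} is at most $-\eta b$, and $\E_\sigma\nu(\xi)=\eta b/2$. These edges add at most $20b\log\Delta/\Delta\leq\eta b/4$ to the penalty. Their total expected contribution is therefore at most $-\eta b/4$.

\medskip\noindent\emph{The penalty on satisfied edges.} Fix $u,j$ with $m=m_{uj}\geq1$, and drop the subscripts on $X$ and $X^*$. Each early vertex among the $m$ neighbours announces to $u$ on a fresh fair coin. So the expected number of early ones that find $r_u(j)=0$ is $2X$, and the expected number that find $r_u(j)=1$ is at most $2X$.

The expected number of late ones that find $r_u(j)=0$ is at most $m(1-p)^{m-1}=X^*/p$. The expected number that find $r_u(j)=1$ is at most $mX^*$. If $m\leq\rho\Delta/32$, this is at most $\rho\Delta X^*/32$. Otherwise $pm\geq3000\log\Delta$ by~\eqref{eq:hyp}, and then $mX^*\leq\Delta^2e^{-p(m-1)}\leq1/2\leq X$. Hence the expected penalty due to $u,j$ is at most
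\begin{equation}\label{eq:penalty}
\frac{23\log\Delta}{\Delta}X+\Big(\frac{80\log\Delta}{\eta\Delta}+\frac\rho{32}\Big)X^*\leq10^{-4}\rho gX+\Big(10^{-4}+\frac1{32}\Big)\rho X^* .
\end{equation}

\medskip\noindent\emph{The normalising constants.} Given $t_v=t$, the record seen by $v$ is distributed as $r^t$ with the announcements of $v$ removed. Restoring those announcements leaves $L_v$ unchanged and can only increase the numbers $\pi_u(j)$. Thus $\E_\sigma\log z_v(r^{t_v})\leq\int_0^1\E_\sigma\log z_v(r^t)\,dt$. Let $r$ be the final record. As $1-\alpha\geq3/4$, Lemma~\ref{lem:static} gives
\begin{equation}\label{eq:avg}
\E_\sigma\sum_{v\in W}\log z_v(r^{t_v})\leq\Lambda-\tfrac34\,\E_\sigma\Phi(r).
\end{equation}
Fix $i$ and $j\notin B_i$, and let $U=U_{ij}$ in the final record. We claim that
\begin{equation}\label{eq:claim}
\E_\sigma\sum_{v\in V^i}\phi_v(j)\geq\frac g8\,\E_\sigma|U| .
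\end{equation}
Suppose first that $(i,j)$ is heavy. Choose $k$ as in the definition of tameness, and let $U'=U_{1-i,k}$. Every $v\in U'$ has $j\notin L_v$. So $\sum_v\phi_v(j)\geq\sum_{v\in U'}s_v(j)\geq|U|+|U'|-n$. The expectation of this is at least $n/3$, which proves~\eqref{eq:claim}.

Suppose now that $(i,j)$ is not heavy. Let $u,u'\in V^{1-i}$ be distinct. Conditioned on $u'\notin U$, the $m_{uj}$ relevant neighbours of $u$ still announce to $u$ independently, each with probability at least $\alpha/4=p/2$. By concavity, the conditional probability of $u\in U$ is at least $X_{uj}/2$. Summing over $u$ and $u'$,
\[
\E_\sigma\big[|U|(n-|U|)\big]\geq\tfrac12\,\E_\sigma|U|\cdot\big(n-1-\E_\sigma|U|\big)\geq\tfrac n8\,\E_\sigma|U| .
\]
Since $\phi_v(j)\geq s_v(j)(1-s_v(j))$, Lemma~\ref{lem:exp} gives~\eqref{eq:claim} in this case too.

\medskip\noindent\emph{Conclusion.} By~\eqref{eq:claim}, $\frac34\E_\sigma\Phi(r)\geq\rho\sum_{u,j}\big(\frac3{256}gX_{uj}+\frac3{32}X^*_{uj}\big)$. Together with \eqref{eq:logR}, \eqref{eq:penalty} and \eqref{eq:avg}, this yields
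\[
\E_\sigma\log R\leq\Lambda-\frac{\eta b}4-\rho\sum_{u,j}\Big(\frac{gX_{uj}}{100}+\frac{X^*_{uj}}{20}\Big).
\]
If $1\leq m_{uj}\leq1/p$ then $X^*_{uj}\geq p/e$, and if $m_{uj}>1/p$ then $X_{uj}\geq1/2$. So every pair with $m_{uj}\geq1$ lowers the right-hand side by at least $\tau$. Each $u\in N(S)$ either belongs to such a pair or is an end of a violated edge. There are at most $2b$ vertices of the second kind, and $\eta b/4\geq2b\tau$.
\end{proof}

\subsection{Dominant bicliques}

For $B\in\calD$, let $\Sigma_B$ be the set of configurations with $|N(S_B(\sigma))|\leq\rho n/8$. For a set $\Sigma$ of configurations, $w(\Sigma)$ denotes its total weight.

\begin{lemma}\label{lem:ground}
The configurations outside $\bigcup_{B\in\calD}\Sigma_B$ have total weight at most $4^qe^{-\tau\rho n/16}Z$.
\end{lemma}
\begin{proof}
Let $\sigma$ be such a configuration, with $w(\sigma)>0$, and take $W=V$. Let $B_i$ be the set of spins $j$ such that $(i,j)$ is heavy and $H_{jk}=1$ for every heavy pair $(1-i,k)$. Then $B=(B_0,B_1)$ is a biclique, and $\sigma$ is tame for it. Let $P_B(\sigma)$ be the probability that $\Fill(B,V)$ outputs $\sigma$. By~\eqref{eq:change}, Jensen's inequality and Lemma~\ref{lem:key},
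\[
w(\sigma)\leq P_B(\sigma)\exp(\Lambda-\tau|N(S)|),\qquad\text{where }S=S_B(\sigma).
\]
We always have $\Lambda\leq n\log\omega+2n\Delta^{-7}$. If $|N(S)|\leq\rho n/8$, then neither side of $B$ is empty and $B\notin\calD$. In that case $\log(\omega/\omega_B)>\tau/4$, so $\Lambda\leq n\log\omega-\tau n/8+2n\Delta^{-7}$. Since $2\Delta^{-7}\leq\tau\rho/16$, in both cases $w(\sigma)\leq P_B(\sigma)\,\omega^ne^{-\tau\rho n/16}$. There are at most $4^q$ bicliques, and $\sum_\sigma P_B(\sigma)\leq1$ for each of them.
\end{proof}

\section{Using polymer models to estimate the partition function}\label{sec:polymers}

\subsection{Polymer model for spin systems}

We use the polymer model of~\cite{GGS}, adapted to external fields, with a different size restriction and with distance $2$ in place of $3$. Fix $B\in\calD$, and let $G^2$ be the graph that joins vertices at distance at most $2$ in $G$. A \emph{polymer} $\gamma=(V_\gamma,\sigma_\gamma)$ consists of a non-empty set $V_\gamma$ that is connected in $G^2$ and a non-ground spin $\sigma_\gamma(v)$ for each $v\in V_\gamma$. We require that its \emph{size} $\|\gamma\|=|N(V_\gamma)|$ is at most $n/2$. Note that $\|\gamma\|\geq\Delta$.

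For $W\supseteq V_\gamma^+$, an \emph{extension} of $\gamma$ to $W$ agrees with $\sigma_\gamma$ on $V_\gamma$ and has ground spins on the rest of $W$. The weight of $\gamma$ is
\[
w_B(\gamma)=\sum_{\text{extensions }\sigma}w_W(\sigma)\Big/\prod_{v\in W}a(B_v).
\]
An edge between two ground spins is satisfied, so the sum factorises over the vertices of $W\setminus V_\gamma$. Each vertex outside $V_\gamma^+$ cancels its factor in the denominator, so $w_B(\gamma)$ does not depend on $W$. We discard polymers of weight zero.

Two polymers are \emph{compatible}, written $\gamma\sim\gamma'$, if $V_\gamma^+\cap V_{\gamma'}^+=\emptyset$. Let $\Xi_B=\sum_\Gamma\prod_{\gamma\in\Gamma}w_B(\gamma)$, where $\Gamma$ ranges over sets of pairwise compatible polymers, and let $\mu_B$ be the corresponding distribution on these sets. By the same factorisation, $\omega_B^n\prod_{\gamma\in\Gamma}w_B(\gamma)$ is the total weight of the configurations whose defects are exactly those listed in $\Gamma$. Under $\mu$, given that these are the defects and that they form the set $S$, the remaining spins are independent, with
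\begin{equation}\label{eq:extend}
\Pr[\sigma(u)=j]\;\propto\;a_j\prod_{v\in N(u)\cap S}H_{j,\sigma(v)}\qquad(j\in B_u).
\end{equation}
Thus $\omega_B^n\,\Xi_B=w(\Sigma'_B)$, where $\Sigma'_B\supseteq\Sigma_B$ is the set of configurations in which every $G^2$-component $S'$ of the defect set has $|N(S')|\leq n/2$.

\subsection{Generating a single polymer}

For a polymer $\gamma$ and $v\in V_\gamma$, we define a walk from $v$, called the \emph{tour} of $(\gamma,v)$. Starting with $v$, greedily choose a maximal set $T\subseteq V_\gamma$ whose members have pairwise disjoint neighbourhoods. Then $|T|\leq\|\gamma\|/\Delta$, and every vertex of $V_\gamma$ is within distance $2$ of $T$. Hence $T$ is connected by steps of length at most $6$. The tour traverses a spanning tree of $T$, using shortest paths of $G$ for these steps. We break all ties by a fixed order on $V$, so the tour can be computed in time polynomial in $\|\gamma\|$. Let $\ell$ be its length, and let $W$ be the set of vertices within distance $4$ of it. Then $W$ contains all vertices within distance $2$ of $V_\gamma$, and
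\begin{equation}\label{eq:tour}
\ell+1\leq12\|\gamma\|/\Delta,\qquad|W|\leq2\Delta^4(\ell+1)\leq24\Delta^3\|\gamma\| .
\end{equation}

\begin{definition}
The procedure $\Propose(v)$ chooses $\ell\geq0$ with probability $2^{-\ell-1}$ and takes a simple random walk of length $\ell$ from $v$. It runs $\Fill(B,W)$ on the set $W$ of vertices within distance $4$ of the walk, obtaining $\sigma$ and $\xi$. It returns the polymer $\gamma$ if all of the following hold: $v\in V_\gamma$, the walk is the tour of $(\gamma,v)$, $\sigma$ is an extension of $\gamma$ with $w_W(\sigma)>0$, and $\xi$ is admissible for $\sigma$. If there is no such polymer, it returns nothing.
\end{definition}

At most one polymer can qualify, since $\gamma$ is the defect part of $\sigma$. The expected running time is $O(1)$, because the time is polynomial in $\ell$.

For a given pair $(\gamma,v)$, put
\[
\widehat R=2(2\Delta)^\ell R\Big/\prod_{u\in W}a(B_u).
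\]
Let $\E_{\gamma,v}$ denote expectation when we first draw an extension $\sigma$ of $\gamma$ to $W$ according to~\eqref{eq:extend}, and then draw $\xi$ as in $\E_\sigma$. The tour is chosen with probability $1/(2(2\Delta)^\ell)$. So, summing~\eqref{eq:change} over the extensions, every non-negative function $\psi$ of $(\sigma,\xi)$ satisfies
\begin{equation}\label{eq:propose}
\E\big[\psi\cdot\mathbf{1}\{\Propose(v)\text{ returns }\gamma\}\big]=w_B(\gamma)\,\E_{\gamma,v}\big[\psi/\widehat R\big].
\end{equation}

\begin{lemma}\label{lem:polymer}
For every vertex $v$,
\begin{equation}\label{eq:decay}
\sum_{\gamma:\,v\in V_\gamma}w_B(\gamma)\,e^{\tau\|\gamma\|/4}\leq\Delta^{-10}.
\end{equation}
Moreover, $\E_{\gamma,v}\min\{1,1/\widehat R\}\geq\Delta^{-5}$ whenever $v\in V_\gamma$.
\end{lemma}
\begin{proof}
Let $\sigma$ be an extension of $\gamma$ to $W$ with positive weight. For $j\notin B_i$ we have $U_{ij}\subseteq N(V_\gamma)$, so $(i,j)$ is not heavy. Hence $\sigma$ is tame. Since $\sum_{u\in V}\log a(B_u)=n\log\omega_B$ and $B\in\calD$, Lemma~\ref{lem:key} and~\eqref{eq:tour} give
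\begin{equation}\label{eq:mean}
\E_\sigma\log\widehat R\leq\frac\tau4\|\gamma\|+\Delta^{-7}|W|+(\ell+1)\log(2\Delta)-\tau\|\gamma\|\leq-\frac\tau2\|\gamma\| .
\end{equation}
By~\eqref{eq:propose} and Jensen's inequality, $\Propose(v)$ returns $\gamma$ with probability at least $w_B(\gamma)e^{\tau\|\gamma\|/2}$. These probabilities sum to at most $1$, and $e^{-\tau\|\gamma\|/4}\leq e^{-\tau\Delta/4}\leq\Delta^{-10}$. This proves~\eqref{eq:decay}.

For fixed $\sigma$, the quantity $\log\widehat R$ is a constant plus $\nu(\xi)\log2+\sum_{u\in W}\log\big(z_u/x_u(\sigma(u))\big)$. Here $0\leq\nu(\xi)\leq\Delta|W|$, and each logarithm in the sum lies in $[0,11\log\Delta]$. So $\log\widehat R$ ranges over an interval of length at most $\Delta|W|$. Either $\widehat R\leq1$ always, or $\log\widehat R\geq-\Delta|W|$ always. In the second case, \eqref{eq:mean} and \eqref{eq:tour} show that $\widehat R\leq1$ with probability at least $\tau\|\gamma\|/(2\Delta|W|)\geq\tau/(48\Delta^4)\geq\Delta^{-5}$.
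\end{proof}

A polymer that is incompatible with $\gamma$ contains one of at most $(\Delta+1)|V_\gamma^+|$ vertices. Also, $|V_{\gamma'}^+|\leq2\|\gamma'\|\leq\Delta e^{\tau\|\gamma'\|/4}$. So~\eqref{eq:decay} implies
\begin{equation}\label{eq:mixing}
\sum_{\gamma'\not\sim\gamma}w_B(\gamma')\,|V_{\gamma'}^+|\leq\tfrac12|V_\gamma^+| .
\end{equation}

\subsection{Sampling from the polymer model}

\begin{lemma}\label{lem:alg}
Let $B\in\calD$ and $0<\epsilon\leq1/2$. An $\epsilon$-sample from $\mu_B$ can be generated in expected time $O(n\log(n/\epsilon))$. An $\epsilon$-approximation to $\Xi_B$ can be computed with probability at least $3/4$ in time $O((n/\epsilon)^2\log^2(n/\epsilon))$.
\end{lemma}
\begin{proof}
For $\beta\in(0,1]$, let $\Xi(\beta)$ and $\mu_\beta$ be the partition function and the distribution obtained by multiplying every polymer weight by $\beta$. The \emph{root} of a polymer is its least vertex. For $\gamma$ with root $v$, put $d(\gamma)=\E_{\gamma,v}\min\{1,1/\widehat R\}$, which lies in $[\Delta^{-5},1]$ by Lemma~\ref{lem:polymer}.

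Consider the following Markov chain on compatible sets $\Gamma$, started from the empty set. Choose $v\in V$ uniformly, and make one of the following two moves, each with probability $1/2$.
\begin{itemize}
\item Run $\Propose(v)$. If it returns a polymer $\gamma$ with root $v$ that is compatible with all of $\Gamma$, add $\gamma$ with probability $\beta\min\{1,\widehat R\}$.
\item If some $\gamma\in\Gamma$ has root $v$, draw a fresh pair $(\sigma,\xi)$ as in $\E_{\gamma,v}$, and remove $\gamma$ with probability $\min\{1,1/\widehat R\}$.
\end{itemize}
By~\eqref{eq:propose}, a given compatible polymer $\gamma$ is added with probability $\beta w_B(\gamma)d(\gamma)/(4n)$. A given $\gamma\in\Gamma$ is removed with probability $d(\gamma)/(4n)$. So the chain is reversible with respect to $\mu_\beta$.

We bound the mixing time by path coupling~\cite{BD}. Give the pair $\Gamma,\Gamma\cup\{\gamma\}$ length $|V_\gamma^+|/d(\gamma)\geq1$. The resulting path metric has diameter at most $4n\Delta^5$. Use the same randomness in both copies. They coalesce if $\gamma$ is removed. Their distance grows only if some $\gamma'\not\sim\gamma$ is added to $\Gamma$, and then by at most $|V_{\gamma'}^+|/d(\gamma')$. By~\eqref{eq:mixing}, the expected change in distance is at most
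\[
\frac1{4n}\Big(-|V_\gamma^+|+\sum_{\gamma'\not\sim\gamma}w_B(\gamma')|V_{\gamma'}^+|\Big)\leq-\frac{|V_\gamma^+|}{8n}\leq-\frac{\Delta^{-5}}{8n}\cdot\frac{|V_\gamma^+|}{d(\gamma)} .
\]
Hence $O(n\log(n/\epsilon))$ steps give an $\epsilon$-sample.

The first move takes expected time $O(1)$. By induction on the number of steps, each polymer $\gamma$ is present with probability at most $w_B(\gamma)$. An attempt to remove it takes time polynomial in $\|\gamma\|$. So, by~\eqref{eq:decay}, the second move also takes expected time $O(1)$. Taking $\beta=1$ proves the first statement.

For the second statement we use annealing, as in~\cite{SVV,CGGPSV}. Let $\beta_k=e^{-k/n}$ and $K=\lceil n\log(20n/\epsilon)\rceil$. By~\eqref{eq:decay}, $1\leq\Xi(\beta_K)\leq e^{\beta_Kn}\leq e^{\epsilon/20}$. Draw independent samples $\Gamma_k$ from $\mu_{\beta_k}$ and put $Y=\prod_{k=0}^{K-1}e^{-|\Gamma_k|/n}$. Then $\E Y=\Xi(\beta_K)/\Xi_B$. Since $|\Gamma|\leq2n$ always,
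\[
\frac{\E Y^2}{(\E Y)^2}=\prod_{k=0}^{K-1}\frac{\Xi(\beta_k)\,\Xi(\beta_{k+2})}{\Xi(\beta_{k+1})^2}=\frac{\Xi(\beta_0)\,\Xi(\beta_{K+1})}{\Xi(\beta_1)\,\Xi(\beta_K)}\leq e^2 .
\]
By Chebyshev's inequality, the reciprocal of the average of $O(\epsilon^{-2})$ copies of $Y$ is an $\epsilon$-approximation to $\Xi_B$ with probability at least $9/10$. We generate the $O(K/\epsilon^2)$ samples with total variation error at most $1/20$ altogether, and we stop if the time exceeds $20$ times our bound on its expectation.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:final}

It remains to check that the polymer models together count almost every configuration once. Let $\kappa(\sigma)$ be the number of $B\in\calD$ with $\sigma\in\Sigma_B'$.

\begin{lemma}\label{lem:once}
For all sufficiently large $n$, we have $\sum_\sigma w(\sigma)\,|\kappa(\sigma)-1|\leq e^{-\tau\rho n/100}Z$.
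\end{lemma}
\begin{proof}
The sum is at most the weight bounded in Lemma~\ref{lem:ground}, plus
\[
\sum_{B\in\calD}w(\Sigma'_B\setminus\Sigma_B)+\sum_{B,B'\in\calD,\;B\neq B'}w(\Sigma_B\cap\Sigma_{B'}).
\]
The polymers of a configuration in $\Sigma'_B\setminus\Sigma_B$ have total size greater than $\rho n/8$. So, by~\eqref{eq:decay},
\[
w(\Sigma'_B\setminus\Sigma_B)\leq\omega^ne^{-\tau\rho n/32}\prod_\gamma\big(1+w_B(\gamma)e^{\tau\|\gamma\|/4}\big)\leq\omega^ne^{-\tau\rho n/32+2n\Delta^{-10}}\leq e^{-\tau\rho n/64}Z .
\]
Now let $B,B'\in\calD$ be distinct. There are $i$ and $j\in B_i\setminus B'_i$, since otherwise $\omega\geq(1+\rho)\omega_B>e^{\tau/4}\omega_B$. Draw $\sigma$ from $\mu$, and condition on its defects with respect to $B$, assuming that they place it in $\Sigma_B$. At least $3n/4$ vertices of $V^i$ lie outside $S_B(\sigma)^+$. By~\eqref{eq:extend}, they independently take spin $j$ with probability at least $\rho$. If $\sigma\in\Sigma_{B'}$, then at most $\rho n/8$ of them do so. By Chernoff's bound, $w(\Sigma_B\cap\Sigma_{B'})\leq e^{-\rho n/4}Z$. As $|\calD|\leq4^q$, the lemma follows.
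\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $c=\tau\rho/200$. If $n$ is bounded by a constant, exhaustive enumeration takes constant time. If $\epsilon<e^{-cn}$, it takes time $O(nq^{2n})$, which is polynomial in $1/\epsilon$. So assume that $n$ is large and $\epsilon\geq e^{-cn}$. Then the bound in Lemma~\ref{lem:once} is at most $\epsilon Z/10$.

For each $B\in\calD$, take the median $\widehat\Xi_B$ of $O(\log(1/\epsilon))$ estimates from Lemma~\ref{lem:alg}. We can ensure that, with probability at least $1-\epsilon/10$, every $\widehat\Xi_B$ is an $(\epsilon/10)$-approximation to $\Xi_B$. This takes time $O((n/\epsilon)^2\log^3(n/\epsilon))$. Since $\sum_B\omega_B^n\Xi_B=\sum_\sigma w(\sigma)\kappa(\sigma)$, the number $\sum_B\omega_B^n\widehat\Xi_B$ is then an $\epsilon$-approximation to $Z$.

To sample, choose $B\in\calD$ with probability proportional to $\omega_B^n\widehat\Xi_B$, draw an $(\epsilon/10)$-sample from $\mu_B$, and assign the other spins according to~\eqref{eq:extend}. We stop the polymer sampler after $10/\epsilon$ times our bound on its expected running time. With exact values $\Xi_B$ and exact samples, the output would have law proportional to $w(\sigma)\kappa(\sigma)$. By Lemma~\ref{lem:once}, this law is within distance $\epsilon/10$ of $\mu$. Failure of the estimates, error in the polymer sample, and early stopping each add at most $\epsilon/10$. Using $\widehat\Xi_B$ in place of $\Xi_B$ adds at most $\epsilon/4$. The total is less than $\epsilon$.
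\end{proof}

The same estimates give a deterministic scheme. Replace $w_B(\gamma)$ by $w_B(\gamma)z^{|V_\gamma|}$ for complex $z$, and put $A(\gamma)=\tau|V_\gamma^+|/16$. For $|z|\leq e^{\tau/8}$, inequality~\eqref{eq:decay} gives
\[
\sum_{\gamma'\not\sim\gamma}w_B(\gamma')\,|z|^{|V_{\gamma'}|}e^{A(\gamma')}\leq A(\gamma).
\]
This is the Koteck\'y--Preiss condition~\cite{KP}, so the polymer partition function has no zeros in that disc. For polymer models on bounded-degree graphs with efficiently computable monomial weights, Helmuth, Perkins and Regts~\cite{HPR} give a deterministic fully polynomial approximation scheme at every point inside a zero-free disc about the origin. Applying it at $z=1$ and using Lemma~\ref{lem:once} gives such a scheme for $Z$.

\section{Proof of Theorem~\ref{thm:hard}}\label{sec:hard}

Fix $q\geq8$, and put $q_0=q-7\geq q/8$ and $T=\{1,2,4\}$. Our system has $q_0$ \emph{free} spins and, for each $t\in T$, exactly $t$ spins of \emph{colour} $t$. An entry of $H$ is $0$ if the two spins have the same colour, and $1$ otherwise. So a free spin imposes no constraint. In this section $Z(F)$ is the number of configurations of positive weight on a graph $F$; it equals the partition function up to the factor $q^{|V(F)|}$.

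\subsection{Hardness without expansion}

We start with bounded-degree instances, using the standard device of replacing vertices by many twins~\cite{DGGJ}.

\begin{lemma}\label{lem:gap}
There are constants $D$ and $\epsilon_0>0$, depending only on $q$, such that it is NP-hard to approximate $\log Z(F)$ within additive error $\epsilon_0|V(F)|$ for bipartite graphs $F$ with sides of equal size and maximum degree at most $D$.
\end{lemma}
\begin{proof}
For some $\epsilon_1>0$, it is NP-hard to approximate the independence number $\mathrm{IS}(J)$ of a cubic graph $J$ within $\epsilon_1|V(J)|$, see~\cite{CC}. We may assume that no component of $J$ is $K_4$. By the algorithmic form of Brooks' theorem~\cite{Lov}, we can then find a proper colouring $x\mapsto t_x\in T$.

Let $F_0$ have a path $x\,x'\,x''$ for each $x\in V(J)$, and a node $e$ adjacent to $x$ and $y$ for each edge $e=xy$ of $J$. This graph is bipartite. Below we give each node $v$ a positive weight $m_v$, bounded in terms of $q$. A \emph{labelling} assigns a set $X_v\subseteq T$ to each node so that adjacent nodes have disjoint sets. Its \emph{value} is $\sum_vm_v\log(q_0+\langle X_v\rangle)$, where $\langle X\rangle$ is the sum of the elements of $X$. Let $\mathrm{OPT}$ be the maximum value.

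Form $F$ by replacing each node $v$ by $\lceil Mm_v\rceil$ vertices and each edge by a complete bipartite graph. Grouping the configurations by the set of colours used at each node gives
\begin{equation}\label{eq:opt}
M\cdot\mathrm{OPT}\leq\log Z(F)\leq M\cdot\mathrm{OPT}+|V(F_0)|\log(8q).
\end{equation}

For an edge $xy$ of $J$, put
\[
I_{xy}=\log\frac{(q-t_x)(q-t_y)}{q(q-t_x-t_y)}>0,
\]
and let $I$ be the least of the three possible values. Set $m_e=1$, and define $m_x$ by
\[
m_x\log(1+t_x/q_0)=I-3\log(1-t_x/q).
\]
Set $m_{x'}=K(q_0+7-t_x)$ and $m_{x''}=K(q_0+t_x)$, where $K$ is a large constant.

The map $X\mapsto\langle X\rangle$ is a bijection onto $\{0,\dots,7\}$. So, by strict concavity of the logarithm, the contribution of $x'$ and $x''$ has the unique maximiser $X_{x'}=T\setminus\{t_x\}$, $X_{x''}=\{t_x\}$. For large $K$, every optimal labelling uses these two sets, since otherwise we gain by switching to them and emptying $X_x$. Hence $X_x$ is $\emptyset$ or $\{t_x\}$; record this by $b_x=0$ or $b_x=1$. It is best to take $X_e=T\setminus(X_x\cup X_y)$, and then $e$ contributes
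\[
\log(q-b_xt_x-b_yt_y)=\log q+b_x\log(1-t_x/q)+b_y\log(1-t_y/q)-I_{xy}b_xb_y .
\]
The value is therefore $C_J+I\sum_xb_x-\sum_{xy\in E(J)}I_{xy}b_xb_y$, for an explicit number $C_J$. As $I_{xy}\geq I$, we get $\mathrm{OPT}=C_J+I\cdot\mathrm{IS}(J)$.

Choose the constant $M$ so that the error term in~\eqref{eq:opt} is at most $MI\epsilon_1|V(J)|/2$. Then $F$ has bounded degree and $O(|V(J)|)$ vertices, and the hardness follows for small $\epsilon_0$. To make the sides equal, take two copies of $F$ with opposite orientations.
\end{proof}

\subsection{Attaching an instance to an expander}

Let $\Delta\geq2D$ be large in terms of $q$. Choose an integer $k\equiv\Delta\pmod3$ within distance $2$ of $q_0\log\Delta/100$. Then $q\log\Delta/1000\leq k\leq\Delta/4$. Let $F$ be as in Lemma~\ref{lem:gap}, and let $m\leq\Delta|V(F)|$ be the sum of $\Delta-\deg(x)$ over one side of $F$. The sum is the same for the other side.

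Take a cubic bipartite multigraph with $m(\Delta-1)$ nodes on each side and second eigenvalue at most $2\sqrt2$; one can be built in polynomial time~\cite{Cohen}. We call it the \emph{base}, and we construct a bipartite graph $G^\circ$ from it as follows.
\begin{itemize}
\item Replace each node on one side of the base by a \emph{core} $K_{\Delta-k,\Delta-k}$, and each node on the other side by a \emph{link} $K_{k,k}$.
\item Split each side of each core into three equal parts, one for each base edge at that core. For each base edge, join its two parts completely to the opposite sides of its link. All degrees are now $\Delta$.
\item Add $m$ pairs of \emph{hubs}, with one hub of each pair on each side. Allocate $\Delta-1$ cores to each pair. In each core delete one edge, and join each of its ends to the hub of the pair on the opposite side.
\end{itemize}
Each hub has degree $\Delta-1$ in $G^\circ$. Let $G_0$ be obtained from $G^\circ$ by joining the two hubs of each pair. Let $G_1$ be obtained from $G^\circ$ by adding $F$ and joining each hub to one vertex of $F$ on the opposite side, so that all degrees become $\Delta$. Both graphs are simple, bipartite and $\Delta$-regular.

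\begin{lemma}\label{lem:hostgap}
There is an absolute constant $c_0>0$ such that $G_0,G_1\in\gbip$ for $\lambda=\Delta-c_0q\log\Delta$.
\end{lemma}
\begin{proof}
Let $\varphi$ be a real function on the vertices of $G_0$ or $G_1$, and let $\calE=\sum_{uv}(\varphi_u-\varphi_v)^2$, where the sum is over the edges. It suffices to find $\bar\varphi\in\mathbb{R}$ with $\sum_v(\varphi_v-\bar\varphi)^2=O(\calE/k)$. All implied constants in this proof are absolute.

Let $\varphi_A$ be the mean of $\varphi$ on a core $A$, and let $\bar\varphi$ be the average of these means. After the deletion of one edge, a core has Laplacian gap at least $\Delta-k-2\geq\Delta/2$. Hence
\begin{equation}\label{eq:core}
\sum_A\sum_{v\in A}(\varphi_v-\varphi_A)^2\leq2\calE/\Delta .
\end{equation}
If a link vertex $u$ is joined to a part $P$ of $A$, then
\[
(\varphi_u-\varphi_A)^2\leq\frac2{|P|}\sum_{v\in P}\big((\varphi_u-\varphi_v)^2+(\varphi_v-\varphi_A)^2\big).
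\]
We have $|P|\geq\Delta/4$, and each core vertex has $k$ neighbours in links. So, by~\eqref{eq:core}, the sum of the left-hand side over all pairs $(u,P)$ is $O(\calE/\Delta)$.

Number the vertices of each link from $1$ to $2k$. For each of these numbers, consider the function on the base that equals $\varphi_A$ at each core $A$ and equals $\varphi_u$ at each link, where $u$ is the vertex of that link with the given number. Its sum of squared differences along base edges is at least $(3-2\sqrt2)\sum_A(\varphi_A-\bar\varphi)^2$. Adding these $2k$ inequalities gives $\sum_A(\varphi_A-\bar\varphi)^2=O(\calE/(k\Delta))$. With~\eqref{eq:core}, the core vertices therefore contribute $O(\calE/k)$ to $\sum_v(\varphi_v-\bar\varphi)^2$.

Finally, if every vertex of a set $X$ has at least $\Delta/2$ neighbours in a disjoint set $Y$, then averaging over these neighbours gives
\[
\sum_{u\in X}(\varphi_u-\bar\varphi)^2\leq\frac{4\calE}\Delta+4\sum_{v\in Y}(\varphi_v-\bar\varphi)^2 .
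\]
Apply this first with $X$ the link vertices and hubs and $Y$ the core vertices. For $G_1$, apply it again with $X=V(F)$ and $Y$ the hubs.
\end{proof}

\begin{lemma}\label{lem:frozen}
Let $Z^\circ$ be the number of configurations of positive weight on $G^\circ$ in which every hub has a free spin. Then $\log(Z(G^\circ)/Z^\circ)\leq28m\,e^{-\sqrt\Delta/2}$.
\end{lemma}
\begin{proof}
Fix a hub $v$, a colour $t$, and arbitrary spins at the other hubs. Give $v$ a free spin, and draw the remaining spins uniformly among the valid choices. Let $x$ be a neighbour of $v$, let $A$ be its core, and let $x'$ be the other end of the edge deleted from $A$. Condition on the spins in all other cores.

Given all other spins, any vertex is free with probability at least $q_0/q$. So, with probability at least $(q_0/q)^{6k+2}$, the vertices $x$, $x'$ and all link vertices joined to $A$ are free. On this event, $A\setminus\{x,x'\}$ is a balanced complete bipartite graph with no constraint from outside. At most one of its sides uses colour $t$. By symmetry, with probability at least $1/2$ no neighbour of $x$ has colour $t$. Whenever no neighbour of $x$ has colour $t$, the vertex $x$ takes that colour with conditional probability at least $1/q$. Thus $x$ has colour $t$ with probability at least
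\[
\frac1{2q}\Big(\frac{q_0}q\Big)^{6k+2}\geq\frac1{2q}\,e^{-7(6k+2)/q_0}\geq\Delta^{-1/2},
\]
by the choice of $k$ and because $\Delta$ is large.

The neighbours of $v$ lie in different cores. So the probability that none of them has colour $t$ is at most $(1-\Delta^{-1/2})^{\Delta-1}\leq e^{-\sqrt\Delta/2}$. This probability is the number of valid configurations with a given spin of colour $t$ at $v$, divided by the number with a given free spin at $v$. There are seven coloured spins. Hence, under the Gibbs distribution on $G^\circ$ and given any spins at the other hubs, $v$ is coloured with probability at most $7e^{-\sqrt\Delta/2}$. It follows that $Z^\circ/Z(G^\circ)\geq(1-7e^{-\sqrt\Delta/2})^{2m}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Since free spins impose no constraints,
\[
Z^\circ\leq Z(G_0)\leq Z(G^\circ)\qquad\text{and}\qquad Z^\circ Z(F)\leq Z(G_1)\leq Z(G^\circ)Z(F).
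\]
By Lemma~\ref{lem:frozen}, for large $\Delta$,
\[
\Big|\log\frac{Z(G_1)}{Z(G_0)}-\log Z(F)\Big|\leq28\Delta e^{-\sqrt\Delta/2}\,|V(F)|\leq\frac{\epsilon_0}2|V(F)| .
\]
By Lemma~\ref{lem:hostgap}, an FPRAS for $\spin_{H,a,\Delta,\lambda}$ applies to both $G_0$ and $G_1$. It would therefore solve the problem in Lemma~\ref{lem:gap} in randomised polynomial time. This gives $\mathrm{NP}\subseteq\mathrm{BPP}$, and hence $\mathrm{NP}=\mathrm{RP}$.
\end{proof}

\end{document}
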